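# Affine Hecke algebras with vanishing parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Specialize the generic affine Hecke algebra of a based root datum to an algebraically closed field of any characteristic, allowing any set of parameters to vanish. We classify the simple modules in terms of Hecke algebras with invertible parameters. A simple module is given by a facet, possibly at infinity, of the arrangement of hyperplanes with parameter zero, together with a simple module of a Hecke algebra attached to its stabilizer. If the root system is irreducible and some parameter vanishes, only finite Hecke algebras and affine Hecke algebras of type $A$ are involved. We also determine the supersingular modules and their dimensions. In the last part we treat examples and answer four questions of Vignéras on standard modules.

## Introduction

*Chapter 1.* Let $W=W_o e^X$ be the Weyl group of a reduced based root datum $(X,X^\vee,R,R^\vee,B)$, and let $\mathbf H$ be its generic Hecke algebra over $\Lambda=\mathbf Z[q_*]$. Vignéras constructed a Bernstein basis $(E_w)$ of $\mathbf H$ without inverting the parameters, in order to study the simple modules of specializations in which they are not invertible [Vignéras 1]. We carry out this study for all such specializations.

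Fix an algebraically closed field $k$ and a homomorphism $\phi:\Lambda\to k$, and put $H=\mathbf H\otimes_\phi k$. Every reflection hyperplane in $V=X\otimes\mathbf R$ carries a parameter. Call the hyperplane *null* if this parameter is zero in $k$. Let $D$ be the connected component of the complement of the null hyperplanes that contains the base alcove, and let $\Gamma$ be its stabilizer in $W$. The $T_u$, $u\in\Gamma$, span a Hecke algebra $H^1$ with invertible parameters.

Every $\Gamma$-orbit of faces of $D$ contains a *standard* face $\mathfrak f$, in the sense of 1.4; here $D$ itself counts as a face. The stabilizer $\Gamma_{\mathfrak f}$ defines a parabolic subalgebra $H_{\mathfrak f}$ of $H^1$. We fix one standard face in each orbit.

A finite-dimensional $H$-module is *rigid* if it is killed by every $T_w$ for which $w$ crosses sufficiently many null hyperplanes.

**Theorem 1.** *Let $\tau$ be a simple $H_{\mathfrak f}$-module, and write*
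$$N(\mathfrak f,\tau)=H^1\otimes_{H_{\mathfrak f}}\tau=\bigoplus_d T_d\otimes\tau,$$
*where $d$ runs through representatives of minimal length of $\Gamma/\Gamma_{\mathfrak f}$. For a null simple reflection $s$, let $T_s$ act on $T_d\otimes\tau$ by $-1$ if $s$ fixes $d\mathfrak f$ pointwise, and by $0$ otherwise. Then $N(\mathfrak f,\tau)$ is a simple rigid $H$-module. Every simple rigid module is obtained exactly once in this way.*

The main step is a sharp bound on the number of times a folded path can be reflected by null hyperplanes (1.3).

*Chapter 2.* The linear hyperplanes parallel to the null hyperplanes cut $V$ into relatively open cones. A *generalized facet* is a pair $(F,\mathfrak f)$, where $F$ is one of these cones and $\mathfrak f$ is a facet of the arrangement of null hyperplanes parallel to $F$. One may think of $\mathfrak f$ as lying at infinity in the direction $F$.

There are finitely many $W$-orbits of generalized facets. In each orbit we may take $F$ to meet the closed dominant chamber. Its stabilizer is then the Weyl group of a standard Levi datum $M$, and we may take $\mathfrak f$ to be one of the chosen standard faces for $M$.

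Let $H_{F,\mathfrak f}$ be the algebra $H_{\mathfrak f}$ formed in $M$. Its parameters are invertible. Its underlying group is the stabilizer of $(F,\mathfrak f)$, modulo the subgroup generated by the reflections in the null hyperplanes containing $\mathfrak f$. For a simple $H_{F,\mathfrak f}$-module $\tau$, let $\Delta(F,\mathfrak f,\tau)$ be the $H$-module parabolically induced from the module $N(\mathfrak f,\tau)$ of $M$.

**Theorem 2.** *The module $\Delta(F,\mathfrak f,\tau)$ has a unique simple quotient $L(F,\mathfrak f,\tau)$. This gives a bijection*
$$\coprod_{(F,\mathfrak f)\ \mathrm{mod}\ W}\operatorname{Irr}H_{F,\mathfrak f}\ \xrightarrow{\ \sim\ }\ \operatorname{Irr}H .$$
*The other composition factors of $\Delta(F,\mathfrak f,\tau)$ belong to cones of smaller dimension. In particular, the modules $\Delta(F,\mathfrak f,\tau)$ form a basis of the Grothendieck group of finite-dimensional $H$-modules.*

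Suppose that $R$ is irreducible and that at least one parameter vanishes. Then every $H_{F,\mathfrak f}$ is a tensor product of finite Hecke algebras and affine Hecke algebras of type $A$, extended by an abelian group acting through diagram automorphisms (3.1).

For $x\in X$, let $Z_x$ be the central element $\sum_{x'\in W_ox}E_{x'}$. Call a simple module *supersingular* if it is killed by $Z_x$ whenever $e^x$ crosses a null hyperplane. When all the parameters vanish, this is the usual notion. The set $D$ is a product of simplices and a vector space.

**Theorem 3.** *The simple supersingular modules are the $N(\mathfrak f,\tau)$ for which $\mathfrak f$ lies on a wall of every simplex factor of $D$. The dimension of such a module is $[\Gamma:\Gamma_{\mathfrak f}]\dim\tau$.*

*Chapter 3.* We make the classification explicit in examples, and then return to [Vignéras 1]. Let $\mathcal A=\bigoplus_x\Lambda E_x$. The standard module of a character $\chi$ of $\mathcal A$ is $I(\chi)=\mathbf H\otimes_{\mathcal A}\chi$. If $\chi$ takes values in $\overline{\mathbf Z}_p$, let $M(\chi)$ be the quotient of $I(\chi)$ by its torsion. Write $r_p$ for reduction to $\overline{\mathbf F}_p$. The next theorem answers four questions raised in the introduction and in 2.5 of that paper.

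**Theorem 4.** *Let $\psi:\Lambda\to\overline{\mathbf Z}_p$ satisfy $\psi(q_s)\ne0$ for all $s$. All characters below extend $\psi$ or $r_p\psi$.*

(i) *Every character $\mathcal A\to\overline{\mathbf F}_p$ lifts to $\overline{\mathbf Z}_p$.*

(ii) *The semisimplification of $r_pM(\chi)$ depends only on $r_p\chi$.*

*Suppose moreover that $r_p\psi(q_s)=0$ for all $s$.*

(iii) *For $SL(2)$, there is a simple module over $\overline{\mathbf F}_p$ that embeds in no standard module.*

(iv) *For $SL(6)$, there is a character $\bar\chi$ for which $I(\bar\chi)\to\prod_{r_p\chi=\bar\chi}r_pM(\chi)$ is not injective.*

When all the parameters vanish, Theorems 1–3 are essentially known. The supersingular modules were classified in [Ollivier 2] and [Vignéras 2], and all simple modules in [Abe], even for pro-$p$ Iwahori–Hecke algebras. The closest work is [He–Nie], where the modules $\Delta$ are constructed in that case and shown to form a basis of the Grothendieck group. There the $T_w$ form a monoid up to sign and the algebras $H_{F,\mathfrak f}$ are commutative. Both properties fail when only some parameters vanish, and I know of no earlier classification in this situation.

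Several ideas come from elsewhere. The semidirect product in 1.2 is studied in [Bonnafé–Dyer]. Counting folds by the direction of a path goes back to the boundedness argument of [Lusztig 2]. The proof of Theorem 2 follows the pattern of the Langlands classification [Evens], with induction from a positive subalgebra as in [Ollivier 1] and [Abe]. Evaluating the centre in a well-chosen orientation is the method of [Ollivier 2]. Parts (i) and (ii) of Theorem 4 use only standard arguments.

These results concern the Hecke algebra alone and do not settle the corresponding problems for representations of $p$-adic groups. Theorem 2 says nothing when all the parameters are invertible, and we do not compute the composition multiplicities of the modules $\Delta$.

## Chapter 1. Rigid modules

**1.1 The generic algebra.** The element $e^x$ acts on $V$ as translation by $x$. The hyperplanes are $h_{\alpha,n}=\{v:(v,\alpha^\vee)=n\}$, and the base alcove is
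$$C=\{v:\ 0<(v,\alpha^\vee)<1\ \text{ for all }\alpha\in R^+\}.$$
Let $S$ be the set of reflections in its walls and $\Omega$ its stabilizer. The quadratic relations are $(T_s+1)(T_s-q_s)=0$. We write the index $x$ for $e^x$.

The monomial $q_w$ is the product of the parameters of the hyperplanes separating $C$ from $wC$. If $q_\alpha^2$ denotes the product of the parameters of $h_{\alpha,0}$ and $h_{\alpha,1}$, then
$$q_x=\prod_{\alpha>0}q_\alpha^{|(x,\alpha^\vee)|}.$$

Put $\tilde T_w=q_w^{-1/2}T_w$, and put $\theta_{y-z}=\tilde T_y\tilde T_z^{-1}$ for dominant $y,z$. For $u\in W_o$, put $E_{ue^x}=q_{ue^x}^{1/2}\tilde T_u\theta_x$. Thus $E_x=T_x$ for dominant $x$. We use the following results; see [Vignéras 1, 1.4–1.6], and for the first also [Lusztig 1, §3] and [Macdonald, Chapter 4].

**(1.1.1)** The $\theta_x$ span a subalgebra $A\simeq\mathbf Z[q_*^{\pm1/2}][X]$ of $\mathbf H[q_*^{-1/2}]$, over which $(T_u)_{u\in W_o}$ is a basis. For $\alpha\in B$ and $s=s_\alpha$, the element $\theta_xT_s-T_s\theta_{sx}$ is a linear combination of the $\theta_{x-j\alpha}$ with $x-j\alpha$ on the segment $[x,sx]$. The coefficients depend only on $j$, on $(x,\alpha^\vee)$, and on the parameters of $h_{\alpha,0}$ and $h_{\alpha,1}$.

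**(1.1.2)** The $E_w$ form a $\Lambda$-basis of $\mathbf H$, and
$$E_wE_x=(q_wq_x/q_{we^x})^{1/2}E_{we^x}.$$
The coefficient is a monomial of $\Lambda$.

**(1.1.3)** The $Z_x$ span the centre of $\mathbf H$. The centre is a finitely generated ring, and $\mathbf H$ is a finite module over it. Consequently all simple $H$-modules are finite-dimensional.

**1.2 Null alcoves.** Let $\ell^0(w)$ be the number of null hyperplanes separating $C$ from $wC$. This is the number of null letters in a reduced expression of $w$. Since $T_s^2=-T_s$ for null $s$, the space
$$H_n=\operatorname{span}\{T_w:\ell^0(w)\ge n\}$$
is a two-sided ideal of $H$. A rigid module is a finite-dimensional module killed by some $H_n$.

The null reflections generate a normal subgroup $W^0$ of $W$. We call the components of the complement of the null hyperplanes *null alcoves*. By [Bourbaki, V, §3], $W^0$ acts simply transitively on them, and $\overline D$ is a fundamental domain. Moreover, $W^0$ is a Coxeter group on the walls of $D$, with length function $\ell^0$. Hence
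$$W=W^0\rtimes\Gamma,\qquad \Gamma=\{w:\ell^0(w)=0\}=W_{S^1}\Omega,$$
where $S^1$ is the set of non-null simple reflections.

For a wall $t$ of a null alcove, let $a_t$ be the equation $\pm((\,\cdot\,,\alpha^\vee)-n)$ of $t$ that is positive on this null alcove. Let $\beta_t$ be its linear part.

Call a root $\alpha$ *null* if some $h_{\alpha,n}$ is null. Let $R'$ be the union of the irreducible components of $R$ that contain a null root. Write $V=V'\oplus V''$, where $V'$ is spanned by $R'$ and $V''$ is the common kernel of its coroots. Correspondingly,
$$S=S'\sqcup S'',\qquad C=C'\times C'',\qquad D=D'\times V''.$$
The polytope $D'$ is a product of simplices, one for each irreducible component of the system of null roots.

A face $\mathfrak f$ of $D$ is determined by the set $J$ of walls containing it. The sets that occur are those that generate a finite subgroup $W_J$ of $W^0$. Equivalently, they omit a wall of each simplex. Let $w_J$ be the longest element of $W_J$ for $\ell^0$.

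Suppose $\ell^0(y)=n$, and let $h$ be the wall of $yC$ of type $s$. Modulo $H_{n+1}$, the product $T_yT_s$ is given by the following table.

| | $h$ separates $yC$ from $C$ | $h$ does not |
|---|---|---|
| $h$ null | $-T_y$ | $0$ |
| $h$ not null | $q_sT_{ys}+(q_s-1)T_y$ | $T_{ys}$ |

In particular:

**(1.2.1)** The $T_{y'}$ with $y'\in y\Gamma$ span a right ideal of $H/H_{n+1}$. Symmetrically, those with $y'\in\Gamma y$ span a left ideal.

**1.3 Folding lemma.** *Let $a\in W$. Let $J$ be the set of walls of $aD$ that separate it from $D$, and let $r$ be the number of reflections in the group generated by $J$.*

1) *We have $r\le\ell^0(a)$. Equality holds only if $a\in w_{J'}\Gamma$, where $J'$ is the set of walls of a face of $D$.*

2) *If $\ell^0(b)>r$, then $T_aT_b\in H_{\ell^0(a)+1}$.*

Proof. 1) Write $a\in a^0\Gamma$ with $a^0\in W^0$. Then $J=a^0J'$, where $J'$ is the right descent set of $a^0$ in $W^0$. The group $W_{J'}$ is finite, and $a^0=a'w_{J'}$ with lengths adding. Since $r=\ell^0(w_{J'})$, the assertion follows.

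2) Let $\mathfrak g$ be the face of $aD$ that lies exactly on the walls in $J$. There are $r$ null hyperplanes containing $\mathfrak g$. Choose their equations to be positive on $aD$, and let $\Phi$ be the set of their linear parts. This is a positive system with base $(\beta_t)_{t\in J}$. For a vector $v$, put
$$\nu(v)=\#\{\beta\in\Phi:\beta(v)<0\}.$$

A generic segment from $C$ to $bC$ gives a reduced expression $b=s_1\cdots s_l\omega$, with $\omega\in\Omega$. Suppose that $T_aT_b\notin H_{\ell^0(a)+1}$. Expanding the product by the table, we find a sequence
$$y_0=a,\qquad y_i\in\{y_{i-1},\,y_{i-1}s_i\},$$
in which every step has a nonzero coefficient.

Apply $y_i(s_1\cdots s_i)^{-1}$ to the part of the segment lying in $s_1\cdots s_iC$. The pieces form a continuous path in $a\overline D$. It goes straight on when $y_i\ne y_{i-1}$, and it is reflected when $y_i=y_{i-1}$. By the table, each of the $\ell^0(b)$ null letters gives a reflection in a wall belonging to $J$. A reflection in a non-null hyperplane can occur only on the side of that hyperplane opposite to $C$.

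We follow $\nu(v)$, where $v$ is the velocity of the path.

a) Suppose that the path is reflected in $t\in J$. The incoming velocity satisfies $\beta_t(v)<0$, and the reflection permutes $\Phi-\{\beta_t\}$. So $\nu$ decreases by $1$.

b) Suppose that it is reflected in a non-null hyperplane $h$. Write the reflection as $\rho(p)=p-\mu(p)\alpha$, where the equation $\mu$ of $h$ is positive on $C$. The path arrives from the negative side, so $d\mu(v)>0$. Since $h$ meets $aD$, the reflection $\rho$ stabilizes $aD$ and permutes its walls. If $\rho J=J$, then $\rho$ permutes $\Phi$ and $\nu$ is unchanged.

Otherwise we use the identity
$$a_t-a_{\rho t}=\beta_t(\alpha)\,\mu,$$
valid for every wall $t$ of $aD$. First choose $t\in J$ with $\rho t\notin J$. The left side is negative on $C$, by the definition of $J$, and it is also negative on $\mathfrak g$. Hence $\mu>0$ on $\mathfrak g$.

Now let $t\in J$ be arbitrary. On $\mathfrak g$ the left side equals $-a_{\rho t}\le0$, so $\beta_t(\alpha)\le0$. Therefore $\beta(\alpha)\le0$ for all $\beta\in\Phi$. The outgoing velocity $v'$ then satisfies
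$$\beta(v')=\beta(v)-d\mu(v)\beta(\alpha)\ge\beta(v).$$
So $\nu$ does not increase.

Since $0\le\nu\le r$, case a) occurs at most $r$ times. Thus $\ell^0(b)\le r$. ∎

**1.4 The idempotent of a face.** Let $\mathfrak f=\mathfrak f'\times V''$ be a face of $D$, with set of walls $J$. Let $f$ be the barycentre of $\mathfrak f'$, and put $n=\ell^0(w_J)$. We call $\mathfrak f$ *standard* if $f\in\overline{C'}$. Since $\overline D=\Gamma\overline C$, every face is $\Gamma$-conjugate to a standard one.

Assume that $\mathfrak f$ is standard. Let $P\subset S'$ be the set of simple reflections fixing $f$, and put $P^1=P\cap S^1$. Let $\Omega_{\mathfrak f}$ be the stabilizer of $f$ in $\Omega$, acting on $V'$. The stabilizer of $f$ in $W$ is $W_{P\cup S''}\Omega_{\mathfrak f}$. Therefore
$$\Gamma_{\mathfrak f}=W_{P^1\cup S''}\,\Omega_{\mathfrak f},\qquad(1.4.1)$$
and the $T_u$ with $u\in\Gamma_{\mathfrak f}$ span a subalgebra $H_{\mathfrak f}$ of $H^1$. Let $\mathrm{pr}:H^1\to H_{\mathfrak f}$ be the projection that kills the other $T_u$.

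The finite group $W_P$ is $W_J\rtimes W_{P^1}$. Its elements with $\ell^0=n$ form the set $W_{P^1}w_J=w_JW_{P^1}$. Let $m$ be the shortest element of this set. All left and right descents of $m$ are null. Hence $m$ has minimal length in $\Gamma m\Gamma$, and
$$T_uT_m=T_{um},\qquad T_mT_u=T_{mu}\qquad(u\in\Gamma).$$

**Lemma.** *There is an idempotent $e\in H_n$, commuting with $H_{\mathfrak f}$, which is the product of $T_m$ with a unit of $H(W_{P^1})$, on either side. In $\overline H=H/H_{n+1}$:*

1) *$\overline He=H^1e$, and this is a free $H^1$-module with basis $e$.*

2) *$ehe=\mathrm{pr}(h)e$ for all $h\in H^1$. In particular $e\overline He\simeq H_{\mathfrak f}$.*

Proof. A null and a non-null reflection are not conjugate, so their braid relation has even length. There is therefore an algebra homomorphism
$$\epsilon:H(W_P)\to H(W_{P^1})$$
sending $T_s$ to $-1$ for null $s$ and fixing the other generators.

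Consider the two-sided ideal
$$\mathcal I=H(W_P)\cap H_n=H(W_{P^1})T_m=T_mH(W_{P^1})$$
of $H(W_P)$. Every null generator acts on $\mathcal I$ by $-1$, on both sides. So $H(W_P)$ acts on $\mathcal I$ through $\epsilon$. Since $\epsilon(T_m)$ is a unit, $\epsilon$ maps $\mathcal I$ bijectively onto $H(W_{P^1})$.

Let $e\in\mathcal I$ be the inverse image of $1$. It is a central idempotent of $H(W_P)$, and it differs from $T_m$ by the unit $\epsilon(T_m)$. The construction is invariant under $\Omega_{\mathfrak f}$, and $S''$ commutes with $P$. Hence $e$ commutes with $H_{\mathfrak f}$.

Part 1) follows from (1.2.1). The same statement shows that $e\overline He$ is supported on $\Gamma w_J\cap w_J\Gamma$. If $uw_J=w_Ju'$ with $u,u'\in\Gamma$, the semidirect product gives $u=u'$ and $w_{uJ}=w_J$, so $uJ=J$. Thus $e\overline He$ is supported on $\Gamma_{\mathfrak f}w_J$, whose elements all fix $f$.

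For $u\in\Gamma-\Gamma_{\mathfrak f}$, the element $eT_ue$ is supported on $W_PuW_P$, and no element of this set fixes $f$. So $eT_ue=0$ in $\overline H$. For $u\in\Gamma_{\mathfrak f}$ we have $eT_ue=T_ue$. This proves 2). ∎

**1.5 Proof of Theorem 1.** By 1.4, the $H$-module $N=\overline He\otimes_{e\overline He}\tau$ restricts to $H^1\otimes_{H_{\mathfrak f}}\tau$. The element $T_de$ is a combination of elements $T_y$ with $yD=w_{dJ}D$. A null simple reflection $s$ is a left descent of such a $y$ exactly when its wall belongs to $dJ$. In that case $T_sT_y=-T_y$, and otherwise $T_sT_y\in H_{n+1}$. This is the action stated in the theorem. The module is rigid, and $eN=1\otimes\tau$.

*Simplicity.* The coefficient of $T_1$ in $T_aT_b$ is $q_a$ if $ab=1$, and is zero otherwise. This bilinear form is nondegenerate on $H_{\mathfrak f}$, whose parameters are invertible. For $u\in\Gamma_{\mathfrak f}$ we have $T_uT_{d^{-1}}=T_{ud^{-1}}$. Pairing with these $T_u$ gives
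$$\mathrm{pr}(T_{d^{-1}}T_{d'})=\delta_{d,d'}\,q_d .$$
Hence $eT_{d^{-1}}$ sends $\sum_{d'}T_{d'}\otimes v_{d'}$ to $q_d\otimes v_d$. Every nonzero submodule therefore meets $1\otimes\tau$, and so equals $N$.

*Exhaustion.* Let $L$ be simple and rigid, and let $n$ be maximal with $H_nL\ne0$. Then $H_nH_nL=L$. So there are $a,b$ with $\ell^0(a)=\ell^0(b)=n$ and $T_aT_bL\ne0$.

The folding lemma gives $n\le r\le n$. Hence $a\in\Gamma m\Gamma$, for the element $m$ attached to one of the chosen standard faces. Then $T_a\in H^1T_mH^1=H^1eH^1$, and so $eL\ne0$. A simple $H_{\mathfrak f}$-submodule $\tau$ of $eL$ gives a nonzero map $N(\mathfrak f,\tau)\to L$, which is an isomorphism.

*Uniqueness.* The module $N=N(\mathfrak f,\tau)$ determines $n$, as the largest integer with $H_nN\ne0$. Suppose that the idempotent $e'$ of a standard face with walls $J'$ and with the same $n$ does not kill $N$. Then $e'\overline He\ne0$. By (1.2.1), $w_{J'}\Gamma$ meets $\Gamma w_J$, so $J'$ is $\Gamma$-conjugate to $J$. Thus $N$ determines $\mathfrak f$, and then $\tau=eN$. ∎

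**1.6 Lemma.** *A finite-dimensional module is rigid if and only if $T_x$ acts nilpotently for every dominant $x$ with $\ell^0(x)>0$.*

Proof. Necessity follows from $T_x^j=T_{jx}$.

Conversely, (Ap.1) shows that $T_y$ is nilpotent for every $y\in X$ with $\ell^0(y)>0$. Choose finitely many generators $y_j$ for the monoids of lattice points of the closed Weyl chambers. By (Ap.2), every $T_w$ has the form $T_{w'}\prod_jT_{y_j}^{n_j}$, with lengths adding and with $w'$ in a fixed finite set. If $\ell^0(w)$ is large, then some $y_j$ with $\ell^0(y_j)>0$ has a large exponent. So $T_w$ acts by zero. ∎

## Chapter 2. Simple modules and supersingular modules

**2.1 Cones.** A *cone* is a facet of the linear arrangement defined by the null coroots. The smallest cone is $V''$. By (1.1.2):

**(2.1.1)** In $H$, the product $E_xE_y$ is a nonzero multiple of $E_{x+y}$ if $x$ and $y$ lie in a common closed cone. Otherwise it is zero.

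If $x$ lies in a cone $F$ and $y\in\overline F$, then $jx-y\in F$ for large $j$. Hence:

**(2.1.2)** For $x\in X\cap F$ and $y\in X\cap\overline F$, the element $E_y$ divides a power of $E_x$ in $\mathcal A\otimes k$.

Let $\chi$ be a character of $\mathcal A\otimes k$. By (2.1.1), its support $\{x:\chi(E_x)\ne0\}$ is a monoid on which no null coroot takes both signs. Apply (2.1.2) to an element of the support that is killed by the fewest null coroots. This shows that the support is $X\cap\overline F$ for a cone $F$.

For a cone $F$, choose $z_F\in X\cap F$ fixed by the stabilizer of $F$ in $W_o$. A sum over an orbit provides such a point. The stabilizers of $z_F$ and of $F$ are then equal. For the smallest cone take $z_F=0$.

Call $F$ *standard* if it meets the closed dominant chamber. In that case $z_F$ is dominant. Indeed, let $\alpha$ be a simple root. If $\alpha^\vee$ vanishes somewhere on $F$, then $s_\alpha$ stabilizes $F$ and fixes $z_F$. Otherwise $\alpha^\vee$ is positive on $F$.

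This applies to every possible choice of $z_F$. So if $F$ and $uF$ are both standard, then $z_F$ and $uz_F$ are both dominant, and $uF=F$. Each $W_o$-orbit therefore contains exactly one standard cone.

**2.2 Induction.** Fix a standard cone $F$ and put $z=z_F$. Let $M$ be the Levi datum with roots $R_M=\{\alpha:(z,\alpha^\vee)=0\}$. Its Weyl group $W_M=W_{o,M}e^X$ is the stabilizer of $F$ in $W$. Let $\mathbf H_M$ be its Hecke algebra over $\Lambda$, each hyperplane keeping its parameter, and put $H_M=\mathbf H_M\otimes k$.

The null hyperplanes of $M$ are the null hyperplanes parallel to $F$. So the $W$-orbits of generalized facets correspond to the pairs formed by a standard cone and a chosen standard face for its Levi datum.

The character
$$\delta(x)=\prod_{\alpha\in R^+-R_M}q_\alpha^{(x,\alpha^\vee)/2}$$
is $W_{o,M}$-invariant and trivial on $R_M$. By (1.1.1), the assignments $T_u^M\mapsto T_u$ for $u\in W_{o,M}$ and $\theta_x^M\mapsto\delta(x)\theta_x$ embed $\mathbf H_M[q_*^{-1/2}]$ in $\mathbf H[q_*^{-1/2}]$.

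Call $w=ue^x\in W_M$ *positive* if $(x,\alpha^\vee)\ge0$ for all $\alpha\in R^+-R_M$. Let $d$ run through the minimal representatives of $W_o/W_{o,M}$. For positive $w$, counting hyperplanes gives $q_w=q_w^M\delta(x)^2$ and $q_{dw}=q_dq_w$. Consequently
$$E_w^M\mapsto E_w,\qquad E_{dw}=T_dE_w\qquad(w\text{ positive}).$$

The condition defining positivity is convex and $W_{o,M}$-invariant in $x$. By (1.1.1) and (1.1.2), the $E_w$ with $w$ positive therefore span a common subalgebra of $\mathbf H$ and $\mathbf H_M$. Let $H^+$ be its specialization. The element $T_z=E_z$ is central in $H^+$, and $H_M=H^+[T_z^{-1}]$.

The right $H^+$-module $H$ contains the free module $\bigoplus_dT_dH^+$. By (1.1.2), every element of the quotient is killed by a power of $T_z$. For an $H_M$-module $\sigma$, it follows that
$$\operatorname{Ind}\sigma:=H\otimes_{H^+}\sigma=\bigoplus_dT_d\otimes\sigma .$$
Moreover, $E_{dw}\otimes\sigma\subset T_d\otimes\sigma$ for all $w\in W_M$.

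For a finite-dimensional $H$-module $N$, let $N_F$ be the summand of the Fitting decomposition on which $T_z$ is invertible. It is an $H_M$-module. The functor $N\mapsto N_F$ is exact, and
$$\operatorname{Hom}_H(\operatorname{Ind}\sigma,N)=\operatorname{Hom}_{H_M}(\sigma,N_F).\qquad(2.2.1)$$

**2.3 Proposition.** *Let $\sigma$ be a rigid $H_M$-module. Then $(\operatorname{Ind}\sigma)_F=1\otimes\sigma$. If $F'\ne F$ is standard and $(\operatorname{Ind}\sigma)_{F'}\ne0$, then $\dim F'<\dim F$.*

Proof. By (1.1.1) and (1.1.2), the element $E_xT_d-T_dE_{d^{-1}x}$ is a combination of the $E_{ue^y}$ with $\ell(u)<\ell(d)$. So $E_x$ preserves the filtration of $\operatorname{Ind}\sigma$ by $\ell(d)$. On the graded piece indexed by $d$, it acts as $E_{d^{-1}x}$ acts on $1\otimes\sigma$.

For $y\in X$ and large $j$, write $E_yE_{jz}=cE_{y+jz}$. Then $E_y$ acts on $1\otimes\sigma$ as $cE_y^M$. By (2.1.1), $c=0$ unless $y$ and $z$ lie in a common closed cone.

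Now take $x=z_{F'}$, where $F'$ is any standard cone. Suppose that $E_x$ is not nilpotent on the piece indexed by $d$, and put $y=d^{-1}x$. Since $dR_M^+\subset R^+$, the element $y$ is dominant for $M$. Thus $E_y^M=T_y^M$.

By rigidity, $y$ is killed by all null coroots of $M$. Also $c\ne0$, so no null coroot has opposite signs on $y$ and $z$. Together these facts say that $y\in\overline F$, that is, $d^{-1}F'\subset\overline F$.

Hence $\dim F'\le\dim F$. If equality holds, then $d^{-1}F'=F$. Both cones are standard, so $F'=F$. Then $d\in W_{o,M}$, and so $d=1$. Finally, $T_z$ is invertible on $1\otimes\sigma$. ∎

**2.4 Proof of Theorem 2.** Let $\sigma$ be simple and rigid. By 2.3, a submodule $N$ of $\operatorname{Ind}\sigma$ satisfies $N_F=0$ or $N_F=1\otimes\sigma$. In the second case $N=\operatorname{Ind}\sigma$. The sum of the proper submodules is therefore proper. So $\operatorname{Ind}\sigma$ has a unique simple quotient $L$, and $L_F=\sigma$.

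By 2.3, $F$ is the unique standard cone of largest dimension with $L_F\ne0$. Thus $L$ determines $(F,\sigma)$.

Conversely, let $L$ be any simple module. Choose a standard cone $F$ of largest dimension with $L_F\ne0$; the smallest cone always satisfies this condition. Let $\sigma$ be a simple submodule of $L_F$. We show that $\sigma$ is rigid.

If it is not, 1.6 gives an element $x$, dominant for $M$ and not killed by all null coroots of $M$, such that $T_x^M$ is not nilpotent on $\sigma$. For large $j$, the element $x'=x+jz_F$ is dominant, and $T_{x'}$ is not nilpotent on $L$. The cone $F'$ containing $x'$ is standard, and $F$ is a proper face of it. By (2.1.2), $T_{z_{F'}}$ is not nilpotent on $L$. This contradicts the choice of $F$.

Hence $\sigma$ is rigid, and $L$ is a quotient of $\operatorname{Ind}\sigma$ by (2.2.1). Theorem 1, applied to $H_M$, now gives the bijection.

Finally, any other composition factor $L'$ of $\operatorname{Ind}\sigma$ satisfies $L'_F=0$. By 2.3, its cone has smaller dimension. ∎

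**2.5 Alcove walks.** Let $\xi\in V$ be regular, and let $w=s_1\cdots s_l\omega$ be a reduced expression. Form a product along the corresponding gallery from $C$. Take the factor $T_{s_i}$ when the $i$-th hyperplane is crossed in the direction of $\xi$, and take $T_{s_i}+1-q_{s_i}$ otherwise. End with $T_\omega$, and call the product $E_w^\xi$. Then
$$Z_x=\sum_{x'\in W_ox}E_{x'}^\xi .\qquad(2.5.1)$$

This is known ([Görtz], [Ollivier 2]); we recall the argument, working in $\mathbf H[q_*^{-1/2}]$. Choose $u\in W_o$ with $u\xi$ dominant, and put $g=e^\lambda u$ with $\lambda$ deep in the dominant chamber. Along our gallery, a crossing is in the direction of $\xi$ exactly when it moves away from $g^{-1}C$.

We have $\tilde T_y\tilde T_s=\tilde T_{ys}$ if $ys>y$, and $\tilde T_y\tilde T_s^{-1}=\tilde T_{ys}$ if $ys<y$. Therefore $E_w^\xi=q_w^{1/2}\tilde T_g^{-1}\tilde T_{gw}$. By (Ap.1), $\tilde T_{e^\lambda u}=\theta_\lambda\tilde T_{u^{-1}}^{-1}$. Hence
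$$E_x^\xi=T_{u^{-1}}E_{ux}T_{u^{-1}}^{-1}.$$
Summing over an orbit gives (2.5.1), because $Z_x$ is central.

**2.6 Proof of Theorem 3.**

*The condition is sufficient.* Keep the notation of 1.4, and suppose that $J$ contains a wall of every simplex. It also omits a wall of every simplex. The forms $\beta_t$ of one simplex satisfy a single linear relation, with positive coefficients. We can therefore choose a regular $\xi$ such that
$$\beta_t(\xi)>0\ \text{ for }t\in J,\qquad \beta_t(\xi)<0\ \text{ for the other walls }t\text{ of }D.$$

We prove that $eE_w^\xi\in H_{n+1}$ whenever $\ell^0(w)>0$. By (2.5.1), this shows that $Z_x$ kills $eN$ when $\ell^0(x)>0$. It then kills $N=HeN$.

Let $s_{j+1}$ be the first null letter of $w$. For $i\le j$, put
$$u_i=s_1\cdots s_i,\qquad U_i=\operatorname{span}\{T_y:y\in\Gamma_{\mathfrak f}u_i\}.$$
We claim that the product of the first $i$ factors of $E_w^\xi$ lies in $U_i$. Suppose that this holds for some $i<j$. Put $s=s_{i+1}$, and let $\rho=u_isu_i^{-1}$ be the reflection in the next hyperplane $h$.

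If $\rho\in\Gamma_{\mathfrak f}$, then $U_i=U_{i+1}$, and this space is stable under right multiplication by $T_s$.

Otherwise $h$ belongs to $R'$ and does not contain $f$. The gallery crosses $h$ away from $C$, hence away from $f$. Choose $t\in J$ with $\rho t\notin J$. Then $a_t-a_{\rho t}$ is an equation of $h$ which is negative at $f$ and increases along $\xi$. So the next factor is $T_s$. For $y\in\Gamma_{\mathfrak f}u_i$, the crossing from $yC$ to $ysC$ also moves away from $f$, hence away from $C$. Thus $T_yT_s=T_{ys}\in U_{i+1}$, which proves the claim.

Now put $s=s_{j+1}$, and let $t$ be the wall of $D$ crossed at this step. The space $eU_j$ is spanned by elements $T_{my}$ with $y\in\Gamma_{\mathfrak f}u_j$. The wall of type $s$ of $myC$ is a wall of $w_JD$. It separates $w_JD$ from $D$ exactly when it contains $f$, and this happens exactly when $t\in J$.

If $t\in J$, the next factor is $T_s+1$, and $T_{my}(T_s+1)=0$. If $t\notin J$, the next factor is $T_s$, and $T_{my}T_s\in H_{n+1}$. In both cases $eE_w^\xi\in H_{n+1}$.

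*The condition is necessary.* Let $L$ be supersingular, and let $\chi$ be a character of $\mathcal A$ occurring in $L$, with support $X\cap\overline F$. The only conjugate of $z_F$ in $\overline F$ is $z_F$ itself. So $\chi(Z_{z_F})\ne0$, which forces $F=V''$. Thus $E_x$ is nilpotent on $L$ whenever $\ell^0(x)>0$. By 1.6, $L$ is rigid. Let $J$ be the set of walls of its face.

Let $\iota$ be the automorphism of $H$ that sends $T_s$ to $q_s-1-T_s$ and fixes $T_\omega$ for $\omega\in\Omega$. For antidominant $x$ we have $\iota(T_x)=\pm E_x$. By (Ap.1) and 1.6, the twist $L^\iota$ is rigid too. Let $J_1$ be the set of walls of its face.

Let $O$ be a $\Gamma$-orbit of walls of $D$. It contains the wall of some null $s\in S$. By Theorem 1 and double counting, the $(-1)$-eigenspace of $T_s$ in $L$ has dimension $\dim L\cdot|J\cap O|/|O|$. Since $\iota$ exchanges the eigenvalues $0$ and $-1$, we obtain
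$$|J\cap O|+|J_1\cap O|=|O|.$$

Sum this identity over the orbits belonging to one irreducible component of $R'$. The null roots of this component are all its roots, or its long roots, or its short roots. They form either an irreducible system or a system of type $A_1^c$. Recall that neither $J$ nor $J_1$ contains all the walls of a simplex.

In the first case there is one simplex, and the identity forces $J$ to contain one of its walls. In the second case there are $c$ intervals and $2c$ walls. Each of $J$ and $J_1$ contains at most $c$ of these walls, hence exactly $c$. So $J$ contains a wall of every interval. ∎

## Chapter 3. Examples and standard modules

**3.1 Irreducible root systems.** Suppose that $R$ is irreducible and has a null root. By (1.4.1), the group underlying $H_{F,\mathfrak f}$ is the semidirect product of a Coxeter group with an abelian group. The Coxeter group is the product of a finite group and of the affine Weyl groups of those components of $R_M$ that contain no null root.

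Such a component can exist only if $R$ has type $B$, $C$, $F$ or $G$. All its roots then have the same length, so it has type $A$. This proves the assertion following Theorem 2. For the simple modules of these factors, see [Ariki–Mathas] and [Geck–Jacon].

**3.2 The three-parameter algebra of type $\tilde C_n$.** Take $X=\mathbf Z^n$ and $R$ of type $B_n$. The hyperplanes are
$$v_i\pm v_j\in\mathbf Z,\qquad v_i\in\mathbf Z,\qquad v_i\in\tfrac12+\mathbf Z,$$
with parameters $q$, $q_0$ and $q_1$ respectively. Suppose that $q\ne0$ and $q_1=0$.

The standard cones are given by $v_1,\dots,v_a>0$ and $v_{a+1}=\dots=v_n=0$. Let $H_a^{\rm aff}$ be the affine Hecke algebra of $GL(a)$ with parameter $q$. The null alcove of the Levi datum is the product of $\mathbf R^a$ with a cube.

a) Suppose that $q_0\ne0$. The cube is $(-\frac12,\frac12)^{n-a}$, on which the group acts by signed permutations. Theorem 2 gives
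$$\operatorname{Irr}H=\coprod_{a+b+c=n}\operatorname{Irr}H_a^{\rm aff}\times\operatorname{Irr}H(S_b;q)\times\operatorname{Irr}H(B_c;q,q_0).$$
The supersingular modules are those with $a=c=0$. They correspond to the simple $H(S_n;q)$-modules $\tau$, and have dimension $2^n\dim\tau$.

b) Suppose that $q_0=0$. The cube is $(0,\frac12)^{n-a}$, on which the group acts by permutations. A face has $b$ coordinates equal to $\frac12$, $c$ free coordinates, and $d$ coordinates equal to $0$. Hence
$$\operatorname{Irr}H=\coprod_{a+b+c+d=n}\operatorname{Irr}H_a^{\rm aff}\times\operatorname{Irr}H(S_b\times S_c\times S_d;q).$$
The supersingular modules are again those with $a=c=0$. They have dimension $\binom nb\dim\tau$.

These descriptions hold in every characteristic, and also when $q$ is a root of unity.

**3.3 Proof of Theorem 4.** Fix square roots of the $\psi(q_s)$. The word null now refers to $r_p\psi$.

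(i) Let $\bar\chi$ have support $X\cap\overline F$. For a null root $\alpha>0$, let $\varepsilon_\alpha\in\{0,\pm1\}$ be the sign of $\alpha^\vee$ on $F$. Define
$$\chi_0(\theta_x)=\prod_{\alpha>0\ \mathrm{null}}\psi(q_\alpha)^{-\varepsilon_\alpha(x,\alpha^\vee)/2}.$$
Then $\chi_0(E_x)$ is integral for every $x$, and it is a unit exactly when $x\in\overline F$.

The ratio $\bar\chi(E_x)/r_p\chi_0(E_x)$ is multiplicative on $X\cap\overline F$. It extends to a character of $X$, because $\overline{\mathbf F}_p^{\,*}$ is divisible. Twisting $\chi_0$ by the Teichmüller lift of this character gives a lift of $\bar\chi$.

(ii) Let $h\in\mathbf H$ act by left multiplication on the free right $A$-module $\mathbf H[q_*^{-1/2}]$. The coefficients of its characteristic polynomial lie in $A$, and by (1.1.3) they are integral over $\mathcal A$.

The exponents of $q_x$ are convex and positively homogeneous functions of $x$. So $\mathcal A[q_*^{1/2}]$ is the ring of a saturated monoid, and is normal. It therefore contains these coefficients. Thus the characteristic polynomial of $h$ on $r_pM(\chi)$ depends only on $r_p\chi$. The Brauer–Nesbitt theorem gives the result.

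(iii) Here $X=\mathbf Z\alpha$ and $S=\{s,s'\}$, with $s=s_\alpha$ and $e^\alpha=s's$. In $H$,
$$E_\alpha=T_{s'}T_s,\qquad E_{-\alpha}=(T_s+1)(T_{s'}+1),\qquad E_\alpha E_{-\alpha}=0.$$
Let $L$ be the character $T_s\mapsto0$, $T_{s'}\mapsto-1$. It is killed by $Z_\alpha$. So it could embed only in the standard module $I$ of the character that kills both $E_\alpha$ and $E_{-\alpha}$.

The module $I$ has basis $v$, $a=T_sv$, $b=(T_{s'}+1)v$, with
$$T_sa=-a,\qquad T_sb=-b,\qquad T_{s'}a=T_{s'}b=0.$$
The kernel of $T_s$ is spanned by $v+a$, and the kernel of $T_{s'}+1$ is spanned by $v-b$. These lines are different, so $L$ does not embed in $I$.

(iv) Here $X$ is the root lattice of $A_5$. Let $\bar\chi$ kill all $E_x$ with $x\ne0$. By (1.1.2), $I(\bar\chi)$ has as a basis the $E_w\otimes1$ for which $w$ admits no factorization $w=w'e^y$ with $y\in X-\{0\}$ and with lengths adding.

Let $\varpi_i$ be the fundamental weights. The class of $\varpi_i$ modulo $X$ is $i\in\mathbf Z/6$. Put $\lambda=\varpi_1+\varpi_3+\varpi_4$. In the extended Weyl group of the weight lattice, choose $\omega$ of length zero such that $w=\omega e^\lambda$ belongs to $W$. Then $\ell(we^y)=\ell(e^{\lambda+y})$ for $y\in X$.

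A factorization of $w$ as above would make both $y$ and $\lambda-y$ dominant. So $y$ would be the sum of a nonempty subset of $\{\varpi_1,\varpi_3,\varpi_4\}$. No such sum has class $0$. Hence $E_w\otimes1\ne0$ in $I(\bar\chi)$.

Let $\chi$ be any lift of $\bar\chi$. For a weight $x$, put
$$g(x)=\tfrac12\ell(e^x)\operatorname{val}\psi(q)+\operatorname{val}\chi(\theta_x),$$
where the second term is extended linearly from $X$. The function $g$ is additive on dominant weights. It is positive on the nonzero ones, because $g(x)=\operatorname{val}\chi(E_x)$ for $x\in X$. Therefore
$$2g(\lambda)>g(2\varpi_1)+g(2\varpi_4).$$

So $g(\mu)<g(\lambda)$ for some $\mu\in\{2\varpi_1,2\varpi_4\}$. Both $\mu$ and $\lambda$ have class $2$, so $\mu-\lambda\in X$. In $M(\chi)$ we then have
$$E_w\otimes1=c\,(E_{we^{\mu-\lambda}}\otimes1),\qquad \operatorname{val}c=g(\lambda)-g(\mu)>0.$$
Thus $E_w\otimes1$ maps to zero in every $r_pM(\chi)$. ∎

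## Appendix

**Length.** For $u\in W_o$ and $\alpha>0$, put $\eta_\alpha=1$ if $u\alpha<0$, and $\eta_\alpha=0$ otherwise. The Iwahori–Matsumoto formula is
$$\ell(ue^x)=\sum_{\alpha>0}\bigl|(x,\alpha^\vee)+\eta_\alpha\bigr|.$$
We used two of its consequences; compare the appendix and (1.6.3) of [Vignéras 1].

**(Ap.1)** *Let $y\in X$, and let $u\in W_o$ be the shortest element such that $x=uy$ is dominant. Then*
$$T_y=T_{u^{-1}}T_{ue^y},\qquad T_x=T_{ue^y}T_{u^{-1}}.$$
*In particular, $T_y$ is nilpotent on a module if and only if $T_x$ is.*

Proof. The positive roots made negative by $u$ are those with $(y,\alpha^\vee)<0$. So $\ell(ue^y)=\ell(e^y)-\ell(u)$. Since $\ell(e^x)=\ell(e^y)$, the lengths add in both factorizations. ∎

**(Ap.2)** *There is a finite subset of $W$ such that every element of $W$ can be written $w'e^y$, with $w'$ in this subset and with lengths adding.*

Proof. Fix $u$, and consider the vectors $((x,\alpha^\vee)+\eta_\alpha)_{\alpha>0}$ for $x\in X$. Order them by declaring $a\preceq b$ when each coordinate of $a$ lies between $0$ and the corresponding coordinate of $b$. By Dickson's lemma, applied in each orthant, there are finitely many minimal vectors. Choose an element $ue^x$ for each of them, and let $u$ vary. ∎
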